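\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Tails and convergence rates of multidimensional diffusions with Markov switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notations}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hX}{\hat X}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
Consider the diffusion $dY_t=A_{X_t}Y_t\,dt+\sigma_{X_t}\,dB_t$ in $\dR^n$, where $X$ is a finite Markov chain, the noise is nondegenerate and the matrices $A_x$ are arbitrary. We prove that the tail of its invariant measure is heavy, stretched exponential or Gaussian, according to the sign of the worst-case growth rate of the switched linear system. A non-Gaussian tail is never lighter than $\exp(-Cr^{6/5}(\log r)^{2/5})$, and this bound is attained in the plane. As the dimension varies, the possible stretched exponents fill exactly the interval $(0,6/5]$. For irreducible matrices we find the order of the log-tail and characterize the exponential case. We also compute the exact rate of convergence in the Wasserstein distance $W_p$, for every scalar model, and in any dimension under a moment condition. For a scalar model with tail index $\kappa$, it involves the moment exponent of order $1+\kappa(1-1/p)$.
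\end{abstract}

\noindent\textbf{AMS Classification 2020: }60J60, 60H25, 37H15, 93C30.

\section{Introduction and main results}

This paper describes the tail of the invariant measure of an Ornstein--Uhlenbeck diffusion with Markov switching in $\dR^n$, and the speed at which this measure is approached. Both questions were studied on the real line by Bardet, Gu\'erin and Malrieu \cite{BGM}.

Let $X$ be an irreducible Markov chain on $E=\{1,\dots,d\}$, $d\geq2$, with generator $Q$ and invariant law $\mu$. To each regime $x\in E$ we attach two real $n\times n$ matrices $A_x$ and $\sigma_x$, with $\sigma_x$ invertible. Given an independent Brownian motion $B$ in $\dR^n$, consider
\begin{equation}\label{eq:Y}
dY_t=A_{X_t}Y_t\,dt+\sigma_{X_t}\,dB_t .
\end{equation}
Let $\Phi_t$ solve $\dot\Phi_t=A_{X_t}\Phi_t$, $\Phi_0=I$. Our standing assumption is the usual ergodicity condition
\begin{equation}\label{eq:erg}
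\lim_{t\to\infty}\frac1t\log\|\Phi_t\|<0\quad\text{almost surely}.
\end{equation}
Then $(X,Y)$ has a unique invariant probability measure $\mu(x)\nu_x(dy)$. We put
$$
\nu=\sum_{x\in E}\mu(x)\nu_x\qquad\text{and}\qquad H(r)=-\log\nu(|y|>r).
$$
On the line, three behaviors are possible.

\begin{thm}[de Saporta--Yao \cite{SY}, Bardet--Gu\'erin--Malrieu \cite{BGM}]\label{th:old}
Let $n=1$, $A_x=-\lambda(x)$ and $\underline\lambda=\min_x\lambda(x)$.
\begin{enumerate}
\item If $\underline\lambda<0$, then $r^\kappa\nu((r,\infty))$ has a positive finite limit, with $\kappa$ as in Notations \ref{nota} below.
\item If $\underline\lambda=0$, the domain of the Laplace transform of $\nu$ is a bounded interval $(-v_c,v_c)$.
\item If $\underline\lambda>0$, this Laplace transform lies between two Gaussian ones.
\end{enumerate}
\end{thm}

Heavy tails have a well developed matrix theory, due to Kesten \cite{Kesten} and Guivarc'h and Le Page \cite{GLP}; see \cite{LM,AB} for further Markov-modulated models. Light tails are understood for scalar perpetuities \cite{GG,Kol}. Majda and Tong \cite{MT} extended Theorem \ref{th:old} to a damping driven by a diffusion, and found intermediate tails when the damping vanishes at an isolated point. For noncommuting matrices, the type of tail cannot be read from the regimes one at a time, since switching among stable matrices can produce growth. To our knowledge, no classification was available in this setting.

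\begin{nota}\label{nota}
Let $\Pi_t$ be the set of products $e^{t_1A_{x_1}}\cdots e^{t_lA_{x_l}}$ with $t_i\geq0$ and $\sum t_i=t$. The worst-case exponent and the moment exponents are
$$
\chi=\lim_{t\to\infty}\frac1t\log\sup_{P\in\Pi_t}\|P\|,\qquad
\eta_p=-\lim_{t\to\infty}\frac1t\log\dE_\mu\|\Phi_t\|^p\quad(p\geq0).
$$
We set $\kappa=\sup\{p\geq0:\eta_p>0\}$. When $n=1$, $\chi=-\underline\lambda$.

The family $(A_x)$ is \emph{bounded} if $\bigcup_t\Pi_t$ is bounded, and \emph{irreducible} if its members have no nontrivial common invariant subspace. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part. A \emph{signal} is a deterministic piecewise constant function with values in $E$. Replace $X$ by a signal in \eqref{eq:Y} and take $Y_0=0$; we denote by $\overline\alpha$ the supremum of $2\|\mathrm{Cov}(Y_t)\|$ over all signals and times.

The letters $c,C$ stand for positive constants that may change from line to line. We write $f\asymp g$ when $cg\leq f\leq Cg$ for large values of the variable.
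\end{nota}

Here is the main result.

\begin{thm}\label{th:main}
Under Assumption \eqref{eq:erg}, the following holds.
\begin{enumerate}
\item If $\chi>0$, then $0<\kappa<\infty$, and $\nu$ has a moment of order $p>0$ if and only if $p<\kappa$.
\item If $\chi=0$, then for large $r$
\begin{equation}\label{eq:main}
c\,r^{1/n}\leq H(r)\leq C\,r^{6/5}(\log r)^{2/5}.
\end{equation}
Moreover:
\begin{enumerate}
\item if the family is irreducible, then it is bounded, and $H(r)\asymp p(r)$, where $p(r)$ is the unique positive solution of $p=r\sqrt{\eta_p}$;
\item if the family is bounded, then $H(r)\asymp r$ when some $A_x$ is not Hurwitz, and $H(r)/r\to\infty$ when all of them are Hurwitz.
\end{enumerate}
\item If $\chi<0$, then $\overline\alpha<\infty$ and $H(r)\sim r^2/\overline\alpha$.
\end{enumerate}
\end{thm}

Points 1 and 3 follow from standard arguments, and the substance of the theorem is Point 2. It shows that irreducible systems have four types of tails. The new type occurs when every regime is stable while the switched system is only marginally stable. It also shows that a whole range of tails is impossible, in all dimensions. The next result says that these restrictions are optimal.

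\begin{thm}\label{th:sharp}
Among the models satisfying \eqref{eq:erg}:
\begin{enumerate}
\item in each dimension $n$ there is one with $H(r)\asymp r^{1/n}$;
\item for each integer $k\geq1$ there is one in dimension $k+1$, made of an irreducible pair of Hurwitz matrices, with
$$
H(r)\asymp H_k(r):=r^{\frac{4k+2}{4k+1}}(\log r)^{\frac{2k}{4k+1}};
$$
for $k=1$ this is the upper bound in \eqref{eq:main};
\item given $\beta>0$, there is one with $H(r)=r^{\beta+o(1)}$ if and only if $\beta\leq 6/5$ or $\beta=2$.
\end{enumerate}
\end{thm}

\begin{rem}
The exponent $6/5$ arises as follows. To accumulate a variance of order $T$, it suffices that $X$ prevents contraction during a time $T$. When $\chi=0$, we show that $O(T^{3/2})$ well placed jumps always achieve this, and that some systems need that many. The cost of these jumps is of order $T^{3/2}\log T$, and it is balanced against the Gaussian cost $r^2/T$.
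\end{rem}

We turn to the convergence to equilibrium. The coupling of \cite{BGM}, which uses the same chain and the same Brownian motion for two copies, gives the rate $\eta_p/p$ in the Wasserstein distance $W_p$. This approach was extended to nonlinear models in \cite{CH,Shao}. We determine the true rate for bounded initial conditions. To keep track of both coordinates, set
$$
D_p(t)=\sup_{x,x'\in E,\ |y|\leq1}\Big\{|\dP_x(X_t=x')-\mu(x')|+W_p\big(\cL_{x,y}(Y_t\,|\,X_t=x'),\nu_{x'}\big)\Big\}.
$$
We write $\omega_p=-\lim t^{-1}\log D_p(t)$; existence of the limit is part of the statement below.

Let $-\gamma_0$ be the largest real part of a nonzero eigenvalue of $Q$. Let $-\gamma_1$ be the largest real part of an eigenvalue of $Q^{\top}\otimes I+\diag(A_x)$. This matrix generates the semigroup with blocks $\dE_x[\Phi_t;X_t=x']$. In the same way, $\eta_2$ is obtained from the finite matrix $Q^\top\otimes I+\diag(A_x\otimes I+I\otimes A_x)$.

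When $n=1$ and $\underline\lambda=0$, let $N=\{x:\lambda(x)=0\}$, and let $-\zeta(v)$ be the Perron eigenvalue of the restriction of $Q+\frac{v^2}2\diag(\sigma_x^2)$ to $N$. The function $\zeta$ is continuous and decreases on $\dR_+$ from $\zeta(0)>0$ to $-\infty$. We denote its zero by $v_c$; Section \ref{sec:conv} shows that this agrees with Theorem \ref{th:old}.

\begin{thm}\label{th:rate}
Let $1\leq p<\kappa$.
\begin{enumerate}
\item Let $n$ be arbitrary and $\gamma=\min(\gamma_0,\gamma_1,\eta_2)$. If $\kappa>2$ and $\eta_s>p\gamma$ for some $s\geq2p$, then $\omega_p=\gamma$. This applies to every $p\geq1$ when $\chi\leq0$ and all the $A_x$ are Hurwitz.
\item If $n=1$, then $\omega_p=\min(\gamma_0,\eta_1,e_p)$, where
$$
e_p=\begin{cases}
\eta_{1+\kappa(1-1/p)}&\text{if }\underline\lambda<0,\\
\zeta\big(v_c(1-1/p)\big)&\text{if }\underline\lambda=0,\\
+\infty&\text{if }\underline\lambda>0.
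\end{cases}
$$
\end{enumerate}
\end{thm}

Thus the three scalar tails correspond to three formulas for the rate. If $\underline\lambda<0$ and $p>1$, strict concavity of $\eta$ shows that $\eta_1$ and $e_p$ both exceed $\eta_p/p$. When $n\geq2$ and the condition of Point 1 fails, we do not determine $\omega_p$.

Section \ref{sec:gauss} introduces the time reversal and treats the Gaussian case. Section \ref{sec:marg} is devoted to the case $\chi=0$ and to Theorem \ref{th:sharp}, and Section \ref{sec:poly} to heavy tails. Theorem \ref{th:rate} is proved in Section \ref{sec:conv}.

\section{Gaussian moments for the invariant measure}\label{sec:gauss}

Let $\hX$ be the reversed chain, with generator $\hat Q(x,x')=\mu(x')Q(x',x)/\mu(x)$ and filtration $(\cF_t)$. Define
$$
\dot\Psi_t=\Psi_tA_{\hX_t},\quad\Psi_0=I,\qquad
\Sigma_t=\int_0^t\Psi_s\sigma_{\hX_s}\sigma_{\hX_s}^\top\Psi_s^\top\,ds,\qquad
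S_t=\int_0^t\|\Psi_s\|^2\,ds.
$$
We write $\Psi_{s,t}=\Psi_s^{-1}\Psi_t$ and $S=S_\infty$. For these variables, the subscript of $\dE$ gives the law of $\hX_0$. A superscript $u$ means that $\hX$ is replaced by the signal $u$. Taking traces shows that $cS_t\leq\|\Sigma_t\|\leq CS_t$.

In the stationary regime, $\Psi_t$ and $\Phi_t$ have the same law. For any operator norm, $m_p(t)=\max_x\dE_x\|\Psi_t\|^p$ is submultiplicative by the Markov property. Hence
\begin{equation}\label{eq:mp}
e^{-\eta_pt}\leq m_p(t)\leq e^{-\eta_pt+o(t)} .
\end{equation}
The function $\eta$ is concave by H\"older's inequality, with $\eta_0=0$ and $\eta_p\geq-p\chi$. By \eqref{eq:erg} and bounded convergence, $\max_x\dE_x\log\|\Phi_t\|<0$ for some $t$. Thus $\eta_p>0$ for small $p>0$, and almost surely $\Psi_t\to0$ exponentially fast. If $\chi\leq0$, then $\eta$ is nonnegative and concave, hence nondecreasing and positive on $(0,\infty)$.

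Conditionally on $X$, the variable $Y_t$ is Gaussian. Reversing the path of $X$ gives
\begin{equation}\label{eq:rep}
\cL_{x,y}(Y_t\,|\,X_t=x')=\dE_{x'}\big[\cN(\Psi_ty,\Sigma_t)\,\big|\,\hX_t=x\big],\qquad
\nu_{x'}=\dE_{x'}\,\cN(0,\Sigma_\infty).
\end{equation}
So $M_p:=(\int|y|^p\,d\nu)^{1/p}$ is finite if and only if $\dE_\mu S^{p/2}$ is finite. Moreover, uniformly in $p\geq2$ and $r,s>0$,
\begin{gather}
M_p^2\asymp p\,\|S\|_{L^{p/2}(\dP_\mu)}\leq p\int_0^\infty m_p(t)^{2/p}\,dt,\label{eq:Mp}\\
H(r)\leq-\log\dP_\mu(S\geq s)+C(1+r^2/s).\label{eq:Hup}
\end{gather}
Lower bounds on $H$ will come from Markov's inequality, in the form $H(eM_p)\geq p$. Upper bounds will come from forcing the chain to follow a signal.

\begin{lem}\label{lem:track}
Let $u$ be a signal on $[0,T]$ with at most $J$ pieces, and let $0<\varepsilon\leq1/2$. From any initial state, with probability at least $\varepsilon^{CJ}e^{-CT}$, the chain $\hX$ agrees with $u$ outside a set of measure at most $J\varepsilon$. On this event,
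$$
\sup_{t\leq T}\|\Psi_t-\Psi_t^u\|\leq CJ\varepsilon\sup_{t\leq T}\sup_{P\in\Pi_t}\|P\|^2 .
$$
\end{lem}

\begin{proof}
By irreducibility, $\dP_x(\hX_\varepsilon=x')\geq\varepsilon^C$ for all $x,x'$. On each piece longer than $\varepsilon$, require the chain to be in the prescribed state after a time $\varepsilon$ and to stay there until the piece ends. This gives the first claim. The second follows from
$\Psi_t-\Psi_t^u=\int_0^t\Psi_s(A_{\hX_s}-A_{u_s})\Psi^u_{s,t}\,ds$.
\end{proof}

\begin{proof}[Proof of Point 3 of Theorem \ref{th:main}]
By time reversal, $\overline\alpha=2\sup_{u,t}\|\Sigma_t^u\|$, which is finite when $\chi<0$. Lemma \ref{lem:track} and the monotonicity of $\Sigma_t$ show that $\overline\alpha/2$ is the essential supremum of $\|\Sigma_\infty\|$. The conclusion follows from \eqref{eq:rep} and the Gaussian tail estimate.
\end{proof}

\section{Stretched exponential moments for the invariant measure}\label{sec:marg}

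\subsection{Moment estimates and the irreducible case}

We need a version of \eqref{eq:mp} that is uniform in $p$. Its proof uses the quasi-multiplicativity argument of Feng \cite{Feng}, and its last assertion is Barabanov's theorem, see \cite{Wirth}. The proposition and the reduction that follows it do not use \eqref{eq:erg}, and they hold over $\dR$ and over $\dC$.

\begin{prop}\label{prop:quasi}
If the family is irreducible, there is $C$ such that $m_p(t)\leq C^pe^{-\eta_pt}$ for all $p\geq1$ and $t\geq0$. Furthermore, $\eta_p/p\to-\chi$ as $p\to\infty$, and $\sup_{\Pi_t}\|P\|\leq Ce^{\chi t}$.
\end{prop}

\begin{proof}
We claim that, for all states $x,x'$ and all matrices $U,V$,
$$
\int_1^2\dE_x\big[\|U\Psi_\tau V\|;\hX_\tau=x'\big]\,d\tau\geq c\|U\|\|V\| .
$$
By compactness, it is enough to see that the integral is positive when $U,V\neq0$. If it vanishes, Lemma \ref{lem:track} gives $UPV=0$ for all $P\in\Pi_\tau$ and $1<\tau<2$. By analyticity in the durations, $UPV=0$ for all $P$ in the unital algebra generated by the $A_x$. The images of the range of $V$ under this algebra span the whole space. Hence $U=0$, a contradiction.

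Apply the claim to $U=\Psi_t$ and $V=\Psi_{t+\tau,t+\tau+s}$, choosing for $x'$ a state that realizes $m_p(s)$. The Markov property and Jensen's inequality give
$$
c^pm_p(t)m_p(s)\leq\int_1^2m_p(t+\tau+s)\,d\tau\leq C^pm_p(t+s).
$$
Thus $(c/C)^pm_p$ is supermultiplicative, which proves the first bound.

As $p\to\infty$, the ratio $\eta_p/p$ decreases to some $\ell\geq-\chi$, while $m_p(t)^{1/p}\to\sup_{\Pi_t}\|P\|$ by Lemma \ref{lem:track}. Hence $e^{\chi t}\leq\sup_{\Pi_t}\|P\|\leq Ce^{-\ell t}$ for all $t$, and $\ell=-\chi$.
\end{proof}

An arbitrary family is block triangular in some basis, with irreducible diagonal blocks. Let $\Psi^0$ be the block diagonal part of $\Psi$. Iterating the variation of constants formula stops after at most $n-1$ steps, and gives
\begin{equation}\label{eq:block}
\|\Psi_t\|\leq C\sum_{l=0}^{n-1}\int_{0<s_1<\dots<s_l<t}\|\Psi^0_{0,s_1}\|\,\|\Psi^0_{s_1,s_2}\|\cdots\|\Psi^0_{s_l,t}\|\,ds .
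\end{equation}
Therefore $\chi$ is the largest of the worst-case exponents of the blocks. By Minkowski's inequality and the Markov property, $\eta_p$ is the smallest of their moment exponents for $p\geq1$. Proposition \ref{prop:quasi} then yields, for every family,
\begin{equation}\label{eq:general}
m_p(t)^{1/p}\leq C(1+t)^{n-1}e^{-\eta_pt/p}\quad(p\geq1),\qquad\lim_{p\to\infty}\eta_p/p=-\chi .
\end{equation}

A bounded family has the \emph{extremal norm} $|v|_*=\sup\{|Pv|:P\in\bigcup_t\Pi_t\}$. For the associated operator norm, $\|P\|_*\leq1$ for every product $P$. In particular $t\mapsto\|\Psi_t\|_*$ is nonincreasing.

\begin{proof}[Proof of Point 2(a) of Theorem \ref{th:main}]
The family is bounded by Proposition \ref{prop:quasi}. Put $\psi(p)=p/\sqrt{\eta_p}$. The same proposition and \eqref{eq:Mp} give $M_p\leq C\psi(p)$. On the other hand, $S\geq ct\|\Psi_t\|_*^2$ by monotonicity. For $t=p/\eta_p$, \eqref{eq:mp} gives $\dE_\mu\|\Psi_t\|_*^p\geq ce^{-p}$. Hence
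$$
M_p\asymp p/\sqrt{\eta_p}.
$$
Since $\eta$ is concave and nondecreasing, $\sqrt s\,\psi(p)\leq\psi(sp)\leq s\,\psi(p)$ for $s\geq1$. So $\psi$ is an increasing bijection of $(0,\infty)$, and $M_{2p}\leq CM_p$. The Paley--Zygmund inequality applied to $|y|^p$ now gives $H(M_p/2)\leq Cp$.

If $r=\psi(p)$ and $K$ is a large constant, then $eM_{p/K}\leq r\leq M_{Kp}/2$. It follows that $p/K\leq H(r)\leq CKp$.
\end{proof}

The next lemma converts a count of jumps into a tail estimate.

\begin{lem}\label{lem:cost}
Fix $k\geq1$ and a bounded diagonal block, and let $\|\cdot\|_*$ be the extremal norm of this block. Suppose that for all large $T$ there is a signal $u$ with $O(T^{1+1/(2k)})$ pieces such that $\|\Psi_T^u\|_*\geq1/2$. Then
\begin{equation}\label{eq:cost}
\dP_\mu\Big(\inf_{t\leq T}\|\Psi_t\|\geq c\Big)\geq\exp\big(-CT^{1+1/(2k)}\log T\big),
\end{equation}
and $H(r)\leq CH_k(r)$ for large $r$.
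\end{lem}

\begin{proof}
Apply Lemma \ref{lem:track} to the block, with $J\asymp T^{1+1/(2k)}$ and $J\varepsilon$ a small constant. On the resulting event $\|\Psi_T\|_*\geq1/4$, so monotonicity gives \eqref{eq:cost}. By \eqref{eq:Hup},
$$
H(r)\leq CT^{1+1/(2k)}\log T+Cr^2/T .
$$
Choose $T=(r^2/\log r)^{2k/(4k+1)}$.
\end{proof}

\subsection{Explicit models with two regimes}\label{sec:two}

Here $X$ jumps at rate one between two states.

\begin{proof}[Proof of Point 2 of Theorem \ref{th:sharp}]
Let $A_\pm$ be the matrices of the systems
$$
\dot v_0=\mp v_1,\qquad\dot v_1=\pm v_0-v_2,\qquad\dot v_j=v_{j-1}-v_{j+1}\quad(2\leq j\leq k),
$$
with the convention $v_{k+1}=v_k$. For $k=1$ they are
$\left(\begin{smallmatrix}0&\mp1\\\pm1&-1\end{smallmatrix}\right)$.
In both regimes $\frac d{dt}|v|^2=-2v_k^2$. Thus the pair is bounded, and its extremal norm is the Euclidean norm.

\emph{Irreducibility.} The matrix $A_++A_-$ vanishes on the basis vector $\mathbf e_0$ and maps $\mathbf e_0^\perp$ bijectively onto itself. So the orthogonal projection on $\mathbf e_0$ is a polynomial in this matrix. A common invariant subspace must therefore contain $\mathbf e_0$ or be orthogonal to it. Since $\mathbf e_0$ is cyclic for $A_+$ and for $A_+^\top$, the subspace is trivial.

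\emph{Lower bound on $H$.} In a fixed regime, the derivatives $v_k^{(j)}(0)$, $0\leq j\leq k$, determine $v(0)$. Taylor's formula and the equivalence of norms on polynomials of degree at most $k$ give $\int_0^tv_k^2\geq ct^{2k+1}|v(0)|^2$ for small $t$. Consequently
$$
\|e^{tA_\pm}\|\leq\exp\big(-c\min(t,t^{2k+1})\big),\qquad t\geq0 .
$$
This is the short time estimate of \cite{AAC}. It shows that $A_\pm$ are Hurwitz.

For $0<h\leq1$ we have $\min(t,t^{2k+1})\geq h^{2k}(t-h)$. If the chain jumps $J_T$ times before $T$, we deduce that
$$
\|\Psi_T\|^p\leq\exp\big(-cph^{2k}(T-h-hJ_T)\big).
$$
As $J_T$ is Poisson with mean $T$, we get $\eta_p\geq cph^{2k}-\exp(cph^{2k+1})$. Choose $h$ so that $cph^{2k+1}=(\log p)/(2k+1)$. For large $p$, this yields
\begin{equation}\label{eq:etalow}
\eta_p\geq c\,p^{\frac1{2k+1}}(\log p)^{\frac{2k}{2k+1}} .
\end{equation}
In particular \eqref{eq:erg} holds, and the solution of $p=r\sqrt{\eta_p}$ satisfies $p(r)\geq cH_k(r)$.

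\emph{Upper bound on $H$.} Let $R=\diag(1,-1,\dots,-1)$, so that $A_-=RA_+R$. The matrix $G=Re^{hA_+}$ satisfies $G^2=e^{hA_-}e^{hA_+}$. Since $1$ is a simple eigenvalue of $R$, for small $h$ the matrix $G$ has a real eigenvalue $\theta$ close to $1$. Let $v(0)$ be a unit eigenvector, and put $v(t)=e^{tA_+}v(0)$.

For $i\geq1$ we have $v_i(h)=-\theta v_i(0)$, so $v_i$ vanishes somewhere in $[0,h]$. The numbers $a_j=\max_{i\geq j}\sup_{[0,h]}|v_i|$ therefore satisfy $a_j\leq2ha_{j-1}$ for $j\geq1$, and $a_0\leq1$. Hence
$$
1-\theta^2=2\int_0^hv_k^2\leq(2h)^{2k+1}.
$$
Let $J$ be even and $h=T/J$. The alternating signal with $J$ pieces of length $h$ gives
$$
\|\Psi^u_T\|=\|G^J\|\geq\theta^J\geq1-CT^{2k+1}J^{-2k}.
$$
This exceeds $1/2$ for some $J\asymp T^{1+1/(2k)}$. So $\chi=0$, and Lemma \ref{lem:cost} gives $H\leq CH_k$. Point 2(a) of Theorem \ref{th:main} and the bound on $p(r)$ give $H\geq cH_k$.
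\end{proof}

\subsection{The general marginal case}

We now show that no family needs more jumps than the planar example. This rests on a second order approximation that uses only nonnegative durations. Second order accuracy was obtained under a dwell time constraint in \cite{MP}. It is also the classical barrier for splitting schemes with positive steps \cite{Sheng}.

\begin{lem}\label{lem:cara}
For every signal $u$ on $[0,h]$, with $h\leq1$, there is a signal $u'$ on $[0,h]$ with at most $d^2$ pieces such that $\|\Psi_h^u-\Psi_h^{u'}\|\leq Ch^3$. The constant does not depend on $u$.
\end{lem}

\begin{proof}
Let $\ell_x$ be the time that $u$ spends in $x$, and let $\ell_{xx'}$ be the area of $\{s<s':u_s=x,\ u_{s'}=x'\}$. Uniformly in $u$,
$$
\Psi_h^u=I+\sum_x\ell_xA_x+\sum_{x,x'}\ell_{xx'}A_xA_{x'}+O(h^3),\qquad\ell_{xx'}+\ell_{x'x}=\ell_x\ell_{x'} .
$$
Fix $x$. Freeze the order of the pieces and the durations of those not labelled $x$. The $d$ numbers $\ell_x$ and $\ell_{xx'}$, $x'\neq x$, are then linear functions of the durations of the pieces labelled $x$. By Carath\'eodory's theorem for cones, the same $d$ values are obtained with nonnegative durations of which at most $d$ are nonzero. This change preserves the total time and all the coefficients of the expansion. Perform it for each $x$ in turn.
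\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Point 1 of Theorem \ref{th:sharp}]
Since $\eta_p\geq\eta_1>0$ for $p\geq1$, the bounds \eqref{eq:Mp} and \eqref{eq:general} give $M_p\leq Cp^n$. Thus $H(r)\geq cr^{1/n}$.

For the upper bound, choose an irreducible diagonal block with worst-case exponent $0$. It is bounded, and $\sup_{\Pi_T}\|P\|_*=1$ by submultiplicativity. Take a signal $u$ with $\|\Psi_T^u\|_*\geq3/4$. Cut $[0,T]$ into $J=\lceil KT^{3/2}\rceil$ equal intervals, and apply Lemma \ref{lem:cara} on each of them. All the factors have norm at most one, so the errors add up to at most $CJ(T/J)^3\leq C/K^2$. For large $K$, the new signal has at most $d^2J$ pieces and its product has norm at least $1/2$. Lemma \ref{lem:cost} with $k=1$ completes the proof of \eqref{eq:main}.

Finally, let $A_1$ be the nilpotent Jordan block of size $n$, and $A_2=A_1-I$. Then \eqref{eq:erg} holds and $\chi=0$. If $\hX$ stays in state $1$ until time $T$, then $S\geq cT^{2n-1}$. Taking $T=r^{1/n}$ in \eqref{eq:Hup} gives $H(r)\leq Cr^{1/n}$.
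\end{proof}

\subsection{The exponential-like case}

The next proposition says that a chain can prevent contraction at a bounded cost per unit time only if one of the regimes is not Hurwitz. The closest earlier result is that of Chitour, Mazanti, Monmarch\'e and Sigalotti \cite{CMMS}. They use extremal norms to decide when the almost sure exponent equals $\chi$. Here we must also control events of exponentially small probability.

\begin{prop}\label{prop:rigid}
If $\chi\leq0$ and every $A_x$ is Hurwitz, then $\eta_p\to\infty$ as $p\to\infty$.
\end{prop}

For a word $w=x_1\dots x_l$ and $\mathbf t\in\dR^l$, write $g_w(\mathbf t)=e^{t_1A_{x_1}}\cdots e^{t_lA_{x_l}}$.

\begin{lem}\label{lem:Lie}
Let $(A_x)_{x\in F}$ be a bounded family of complex Hurwitz matrices which is irreducible over $\dC$. Let $L$ be the dimension of the real Lie algebra $\fg$ that it generates. Suppose that a word $w$ in the alphabet $F$ has $L$ disjoint segments, each of which contains every letter. Then $\|g_w(\mathbf t)\|_*<1$ for almost every $\mathbf t\in(0,\infty)^l$.
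\end{lem}

\begin{proof}
We first show that $\fg$ contains a dilation. If $W$ is a minimal nonzero invariant real subspace, then $W+iW$ is the whole space. So the underlying real representation of $\fg$ is faithful and semisimple. A Lie algebra with such a representation is the direct sum of $[\fg,\fg]$ and its center \cite[\S6, no.~4]{Bourbaki}. By Schur's lemma, the center consists of scalar matrices. The elements of $[\fg,\fg]$ have trace zero, whereas $\operatorname{Re}\operatorname{tr}A_x<0$. Hence $zI\in\fg$ for some $z$ with $\operatorname{Re}z>0$.

Next we use Krener's rank argument \cite{Krener}. The map $g_w$ takes its values in the connected Lie group with algebra $\fg$. Let $\operatorname{rk}(w)\leq L$ be the maximal rank of its differential. By analyticity, this rank is attained almost everywhere. Inserting letters cannot decrease it, since their durations may be set to zero.

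Suppose that $\operatorname{rk}(wx)=\operatorname{rk}(w)$ for every $x\in F$. Near a point of maximal rank, the image of $g_w$ is a submanifold, and all the left invariant vector fields $g\mapsto gA_x$ are tangent to it. Their brackets are tangent too, so $\operatorname{rk}(w)=L$. Thus each segment containing every letter increases the rank, until the rank equals $L$.

For the word in the statement and almost every positive $\mathbf t$, there is therefore a direction $\mathbf a$ such that
$$
g_w(\mathbf t+s\mathbf a)=(1+sz)\,g_w(\mathbf t)+O(s^2).
$$
For small $s>0$ the left side has norm at most one. Since $\operatorname{Re}z>0$, this forces $\|g_w(\mathbf t)\|_*<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
For a nonempty set $F\subset E$, let $\tau_F$ be the exit time of $\hX$ from $F$. Define $\eta_p^F$ as the exponential decay rate of the submultiplicative function $\max_{x\in F}\dE_x[\|\Psi_t\|^p;\tau_F>t]$. We prove by induction on $|F|$ that $\eta_p^F\to\infty$ for every family of complex Hurwitz matrices indexed by $F$ whose worst-case exponent is nonpositive. This is clear when $|F|=1$.

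Let $|F|\geq2$. Multiplying \eqref{eq:block} by the indicator of $\{\tau_F>t\}$ shows that $\eta^F_p$ is the minimum of the corresponding exponents of the diagonal blocks. So we may assume that the family is irreducible over $\dC$. It is then bounded, by Proposition \ref{prop:quasi}. Put
$$
\pi(T)=\max_{x\in F}\dP_x\big(\|\Psi_T\|_*=1,\ \tau_F>T\big).
$$
Submultiplicativity and dominated convergence give $\limsup_{p\to\infty}e^{-\eta_p^FT}\leq\pi(T)$. It is therefore enough to show that $T^{-1}\log\pi(T)\to-\infty$.

Cut $[0,T]$ into $2L$ equal intervals, with $L$ as in Lemma \ref{lem:Lie}. Suppose that $\tau_F>T$ and that the chain visits all of $F$ during each interval. The sojourns meeting the odd numbered intervals then form $L$ disjoint segments containing every letter, and they all end before $T$. Given the sequence of visited states, the holding times have a density. So Lemma \ref{lem:Lie} gives $\|\Psi_T\|_*<1$ almost surely on this event.

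Hence, on the event defining $\pi(T)$, there is almost surely an interval $[s,s']$ of the partition during which the chain stays in a proper subset $F'$ of $F$. Necessarily $\|\Psi_{s,s'}\|_*=1$. For every $p$, we obtain
$$
\pi(T)\leq2L\sum_{\emptyset\neq F'\subsetneq F}\ \max_{x\in F'}\dE_x\big[\|\Psi_{T/(2L)}\|_*^p;\ \tau_{F'}>T/(2L)\big].
$$
Thus $\limsup T^{-1}\log\pi(T)\leq-\min_{F'}\eta_p^{F'}/(2L)$. Let $p\to\infty$ and use the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Point 2(b) of Theorem \ref{th:main}]
In the extremal norm, $m_p(t)\leq m_s(t)\leq C_se^{-\eta_st/2}$ for $p\geq s>0$. By \eqref{eq:Mp},
$$
\limsup_{p\to\infty}M_p^2/p^2\leq C/\eta_s ,
$$
with $C$ independent of $s$. This gives $H(r)\geq cr$. If all the $A_x$ are Hurwitz, Proposition \ref{prop:rigid} gives $M_p=o(p)$, so $H(r)/r\to\infty$.

If some $A_x$ is not Hurwitz, then $\|e^{tA_x}\|\geq1$ for all $t\geq0$. By keeping the chain in $x$ we get $\dP_\mu(S\geq r)\geq ce^{-Cr}$, and \eqref{eq:Hup} gives $H(r)\leq Cr$.
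\end{proof}

\subsection{The set of possible exponents}

To fill the interval $(0,6/5)$, we use a family with a prescribed fractional growth. Sublinear growth of matrix products was discovered by Protasov and Jungers \cite{PJ}. Our construction uses a region bounded by a power curve, like the support studied in \cite{BHLM}.

\begin{lem}\label{lem:frac}
For each $a\in(0,1)$ there are three $4\times4$ matrices such that $\sup_{\Pi_t}\|P\|\leq C(1+t)^a$ and, for large $T$,
$$
\dP_\mu\Big(\inf_{T/2\leq t\leq T}\|\Psi_t\|\geq c\,(T/\log T)^a\Big)\geq e^{-CT}.
$$
\end{lem}

\begin{proof}
Let $b=1/(1-a)$. We choose the matrices so that $w(t)=\Psi_t^\top w(0)$, with coordinates $w_0,\dots,w_3$, obeys the following systems. The coordinates not listed are constant.
\begin{align*}
\text{Regime 1:}&\quad\dot w_1=-bw_1,\quad\dot w_2=-w_2.\\
\text{Regime 2:}&\quad\dot w_1=w_0-w_1,\quad\dot w_2=w_0-w_2.\\
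\text{Regime 3:}&\quad\dot w_0=-w_1,\quad\dot w_1=-w_1,\quad\dot w_2=-w_2,\quad\dot w_3=w_2.
\end{align*}
The convex cone $\{0\leq w_1\leq w_0,\ 0\leq w_2\leq w_0^aw_1^{1-a}\}$ is invariant. Indeed, regime 1 multiplies $w_2$ and $w_1^{1-a}$ by the same factor. Regime 2 moves $(w_0,w_1,w_2)$ along a segment towards $(w_0,w_0,w_0)$. Regime 3 multiplies $w_1$ and $w_2$ by $e^{-t}$, and $w_0$ by at least $e^{-t}$.

Start in this cone with $w_0(0)=1$. Then $w_0,w_1,w_2$ stay in $[0,1]$. Let $I_t$ be the set of times before $t$ spent in regime 3. We have $\int_{I_t}w_1=1-w_0(t)\leq1$, so H\"older's inequality gives
$$
0\leq w_3(t)-w_3(0)\leq\int_{I_t}w_1^{1-a}\leq t^a .
$$
The cone spans $\dR^4$, which proves the first bound.

Now start from $(1,0,0,0)$, and repeat the following cycle $J$ times: regime 2 for a time $1$, regime 1 for a time $(1-a)\log J$, and regime 3 for a time $1$. When regime 3 begins, $w_1\leq w_0/J$ and $w_2\geq cw_0J^{a-1}$. Hence $w_0$ stays above $(1-1/J)^J\geq1/4$, and at the end $w_3\geq cJ^a$.

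Choose $J\asymp T/\log T$ so that the cycles end before $T/2$, and use regime 1 afterwards. Lemma \ref{lem:track} with $\varepsilon=T^{-3}$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Point 3 of Theorem \ref{th:sharp}]
If $H(r)=r^{\beta+o(1)}$ with $\beta>0$, then $\nu$ has moments of all orders. Theorem \ref{th:main}, whose first point is proved in the next section, forces $\beta\leq6/5$ or $\beta=2$. The values $6/5$ and $2$ have already been obtained.

Let $\beta=6/(5+4\alpha)$ with $\alpha>0$, and write $\alpha=ja$ with $j$ an integer and $a\in(0,1)$. Let $\Psi'$ be the planar model of Section \ref{sec:two}, and let $\Psi''$ be the model of Lemma \ref{lem:frac}, driven by an independent chain. Then $\Psi_t=\Psi_t'\otimes(\Psi_t'')^{\otimes j}$ is associated with a model with six regimes, and $\|\Psi_t\|=\|\Psi_t'\|\,\|\Psi_t''\|^j$.

By Proposition \ref{prop:quasi} and \eqref{eq:etalow}, for large $p$,
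$$
m_p(t)^{1/p}\leq C(1+t)^\alpha\exp(-ctp^{-2/3}).
$$
So \eqref{eq:erg} holds, and \eqref{eq:Mp} gives $M_p\leq Cp^{1/\beta}$. Thus $H(r)\geq cr^\beta$.

Conversely, \eqref{eq:cost}, Lemma \ref{lem:frac} and independence give
$$
\dP_\mu\big(S\geq cT^{1+2\alpha}(\log T)^{-2\alpha}\big)\geq\exp(-CT^{3/2}\log T).
$$
Taking $T=r^{2\beta/3}$ in \eqref{eq:Hup} yields $H(r)\leq r^{\beta+o(1)}$.
\end{proof}

\section{Polynomial moments for the invariant measure}\label{sec:poly}

\begin{proof}[Proof of Point 1 of Theorem \ref{th:main}]
If $\chi>0$, then $\eta_p<0$ for large $p$ by \eqref{eq:general}. By concavity, $\kappa$ is finite and is the only positive zero of $\eta$. For $p<\kappa$, the inequality $S^{1/2}\leq C\sum_{j\geq0}\|\Psi_j\|$ and \eqref{eq:mp} give $\dE_\mu S^{p/2}<\infty$.

Suppose that $\dE_\mu S^{\kappa/2}<\infty$. We have $\sup_t\|\Psi_t\|^2\leq CS$, and $\Psi_t\to0$ almost surely. Dominated convergence then gives $m_\kappa(t)\to0$. This contradicts \eqref{eq:mp}, since $\eta_\kappa=0$.
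\end{proof}

\section{Convergence to equilibrium at the exact rate}\label{sec:conv}

Let $q$ be the conjugate exponent of $p$. We write $a(t)\preceq e^{-\beta t}$ when $\limsup t^{-1}\log a(t)\leq-\beta$. For $a,b\geq0$,
\begin{equation}\label{eq:U}
\max_x\dE_x\big[\|\Psi_t\|^a(1+S_t)^{b/2}\big]\preceq e^{-t\min(\eta_a,\eta_{a+b})}.
\end{equation}
To see this, bound $1+S_t$ by $C(1+t)\max_j\|\Psi_j\|^2$, where $j$ runs over the integers in $[0,t]$. Then replace the maximum by a sum and apply the Markov property at time $j$.

For $t\geq1$, the contributions of $[0,1]$ and $[t-1,t]$ to $\Sigma_t$ give
\begin{equation}\label{eq:ell}
\Sigma_t\geq c(I+\Psi_t\Psi_t^\top),\qquad\text{so that}\qquad
\|\Sigma_t^{-1/2}\Psi_t\|\leq C\delta_t,\quad\delta_t:=\min(1,\|\Psi_t\|).
\end{equation}

\subsection{Comparison with a dual Sobolev norm}

We improve on the coupling of \cite{BGM} by averaging over the chain before transporting mass. This is made possible by the following inequality of Peyre \cite{Peyre} and Ledoux \cite{Ledoux}, whose proof we recall.

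\begin{lem}\label{lem:dual}
Let $1<p<\infty$, and let $\pi_0,\pi_1$ be probability measures on $\dR^n$ with moments of order $p$. If $|\pi_1(f)-\pi_0(f)|\leq K\|\nabla f\|_{L^q(\pi_0)}$ for all $f\in C_c^\infty$, then $W_p(\pi_0,\pi_1)\leq pK$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, $\pi_1-\pi_0=-\operatorname{div}(V\pi_0)$ with $\|V\|_{L^p(\pi_0)}\leq K$. The curve $\pi_s=(1-s)\pi_0+s\pi_1$ solves the continuity equation with velocity $V\,d\pi_0/d\pi_s$. The norm of this velocity in $L^p(\pi_s)$ is at most $K(1-s)^{-1/q}$. By \cite[Theorem 8.3.1]{AGS}, the integral of this norm over $s\in[0,1]$ bounds $W_p(\pi_0,\pi_1)$.
\end{proof}

Let $1<p<\kappa$. Fix $x'\in E$ and $f\in C_c^\infty$ with $\|\nabla f\|_{L^q(\nu_{x'})}\leq1$. For $t\geq1$, set $\Gamma_t=\cN(0,\Sigma_t)$, $\xi_t(z)=\Sigma_t^{-1/2}z$, and
$$
R_t=\Gamma_t\big(|\nabla f|\,e^{K|\xi_t|}\big),\qquad\overline R_t=\Gamma_t\big(|\nabla f|^q\big)^{1/q}.
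$$
Here $K$ is a large constant that depends only on the model.

Write $\Sigma_\infty=\Sigma_t+\Psi_t\Sigma'\Psi_t^\top$. Conditionally on $\cF_t$, we have $\|\Sigma'\|\leq C$ with probability at least $1/2$. On this event, \eqref{eq:ell} gives $\Sigma_t\leq\Sigma_\infty\leq C\Sigma_t$, and hence $\Gamma_t\leq C\Gamma_\infty$. Therefore
\begin{equation}\label{eq:Rbar}
\sup_{t\geq1}\dE_{x'}\overline R_t^{\,q}\leq C .
\end{equation}
Let $\Delta(t)$ be the supremum of $\dE_{x'}[\delta_t\|\Psi_t\|R_t]$ over all such $x'$ and $f$.

\begin{prop}\label{prop:upper}
If $\Delta(t)\preceq e^{-\beta t}$ for some $\beta>0$, then $D_p(t)\preceq e^{-t\min(\gamma_0,\gamma_1,\beta)}$.
\end{prop}

\begin{proof}
Let $|y|\leq1$ and $G_t=\cN(\Psi_ty,\Sigma_t)$. We claim that, for $t\geq1$,
\begin{gather*}
\big|G_t(f)-\Gamma_t(f)-\Gamma_t(\nabla f)\cdot\Psi_ty\big|\leq C\delta_t\|\Psi_t\|R_t,\\
|\partial_t\Gamma_t(f)|\leq C\delta_t\|\Psi_t\|R_t,\qquad|\partial_t\Gamma_t(\nabla f)|\leq C\delta_t^2R_t .
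\end{gather*}
With $v=\Sigma_t^{-1/2}\Psi_ty$, the first difference equals
$$
\int_0^1\Gamma_t\Big((\nabla f\cdot\Psi_ty)\big(e^{sv\cdot\xi_t-s^2|v|^2/2}-1\big)\Big)\,ds,
$$
and $|v|\leq C\delta_t$ by \eqref{eq:ell}. Next, $\partial_t\Gamma_t(g)=\frac12\sum_w\Gamma_t(\partial_w^2g)$, where $w$ runs over the columns of $\Psi_t\sigma_{\hX_t}$. The other two bounds follow from the identity $\Gamma_t(\partial_wg)=\Gamma_t(g\,\xi_t\cdot\Sigma_t^{-1/2}w)$, used once and twice respectively.

At time $1$ we have $cI\leq\Sigma_1\leq CI$. Put $c_f=\cN(0,cI)(f)$, and interpolate linearly between the covariances $cI$ and $\Sigma_1$. The intermediate Gaussian measures are at most $C\Gamma_1$. The same integration by parts therefore gives $|\Gamma_1(f)-c_f|\leq C\overline R_1$. Also $|\Gamma_1(\nabla f)|\leq\overline R_1$.

Write $\dE=\dE_{x'}$, $h_t=\mathbf 1_{\{\hX_t=x\}}$ and $\bar h_t=\dE h_t$. Then
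\begin{align*}
\dE[h_tG_t(f)]-\bar h_t\,\nu_{x'}(f)
={}&\dE\big[(h_t-\bar h_t)(\Gamma_t(f)-c_f)\big]+\dE\big[h_t\,\Gamma_t(\nabla f)\cdot\Psi_ty\big]\\
&+\bar h_t\,\dE\big[\Gamma_t(f)-\Gamma_\infty(f)\big]+O(\Delta(t)).
\end{align*}
Note that $\gamma_1\geq\eta_1>0$. For $0<a<\min(\gamma_0,\gamma_1)$ and $s\leq t$, the Markov property and time reversal give
$$
\big|\dE[h_t-\bar h_t\,|\,\cF_s]\big|\leq Ce^{-a(t-s)},\qquad
\big\|\dE[h_t\Psi_t\,|\,\cF_s]\big\|\leq C\|\Psi_s\|e^{-a(t-s)} .
$$
In the first two terms of the decomposition, write $\Gamma_t=\Gamma_1+\int_1^t\partial_s\Gamma_s\,ds$ and condition on $\cF_1$ or $\cF_s$. In the third, integrate the derivative over $[t,\infty)$. Using \eqref{eq:Rbar}, we see that the whole expression is bounded in absolute value by
$$
C\Big(e^{-at}+\int_1^te^{-a(t-s)}\Delta(s)\,ds+\int_t^\infty\Delta(s)\,ds+\Delta(t)\Big).
$$
Since $\bar h_t\geq c$ for $t\geq1$, the result follows from \eqref{eq:rep} and Lemma \ref{lem:dual}.
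\end{proof}

We next prepare the lower bounds. The first term of $D_p$ is at least $ce^{-\gamma_0t}$. Since $\nu_{x'}$ is centered, comparing means gives $D_p(t)\geq ce^{-\gamma_1t}$. Furthermore, conditioning on $(X_0,X_t)$ shows that
$$
W_p\big(\cL_{\mu,y}(Y_t),\cL_{\mu,0}(Y_t)\big)\leq2D_p(t),\qquad|y|\leq1 .
$$
By H\"older's inequality,
\begin{equation}\label{eq:test}
\big|\dE_{\mu,y}f(Y_t)-\dE_{\mu,0}f(Y_t)\big|\leq CD_p(t)
\end{equation}
whenever $|\nabla f(z)|\leq g(|z|)$, with $g$ nondecreasing and $g(|Y_t|)$ bounded in $L^q$ uniformly in $t\geq1$ and $|y|\leq1$.

The variable $|Y_t|$ is stochastically dominated by $C\sqrt S(1+|\xi|)$, where $\xi$ is an independent standard Gaussian vector. So \eqref{eq:test} applies to $f(z)=\sum_i|z_i|^\theta$ if $\theta=1$ or $1<\theta<1+\kappa/q$. For a scalar Gaussian variable and $|m|\leq Cs$,
$$
\dE|m+s\xi|^\theta-\dE|s\xi|^\theta\geq cm^2s^{\theta-2},
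$$
because $m\mapsto\dE|m+\xi|^\theta$ is even and has a positive second derivative. By \eqref{eq:ell}, this inequality applies to each coordinate of $\cN(\Psi_ty,\Sigma_t)$. Summing over the basis vectors $y$, we obtain
\begin{equation}\label{eq:L}
D_p(t)\geq c\,\dE_\mu\big[\|\Psi_t\|^2S_t^{\theta/2-1}\big]
\end{equation}
for $\theta=1$ in any dimension, and for $1<\theta<1+\kappa/q$ when $n=1$.

\subsection{The multidimensional case}

\begin{proof}[Proof of Point 1 of Theorem \ref{th:rate}]
The last assertion follows from Proposition \ref{prop:rigid}. Since $\kappa>2$, we have $\gamma>0$. Put $b=s/p-2\geq0$. By concavity, $\eta_{2+b}\geq\eta_s/p>\gamma$.

\emph{Upper bound.} The hypothesis persists when $p$ and $s$ are multiplied by a factor slightly larger than one, and $D_p$ is nondecreasing in $p$. So we may assume that $p>1$.

Let $j$ be the smallest element of $\{1,\dots,\lfloor t\rfloor\}\cup\{t\}$ such that $\Sigma_t\leq(1+\frac1{2p})\Sigma_j$. Then $d\Gamma_t/d\Gamma_j\leq\exp(|\xi_j|^2/(4p))$ and $|\xi_t|\leq|\xi_j|$. H\"older's inequality gives $R_t\leq C\overline R_j$.

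If $j>1$, minimality and \eqref{eq:ell} give $\int_{j-1}^t\|\Psi_u\|^2du\geq c$. The same bound is obvious for $j=1$. In both cases,
$$
\|\Psi_j\|^2\Big(1+\int_j^t\|\Psi_{j,u}\|^2du\Big)\geq c .
$$
Multiply $\|\Psi_t\|^2R_t$ by the left side raised to the power $b/2$, and sum over the possible values of $j$. The Markov property gives
$$
\dE_{x'}\big[\|\Psi_t\|^2R_t\big]\leq C\sum_j\dE_{x'}\big[\overline R_j\|\Psi_j\|^{2+b}\big]\ \max_x\dE_x\big[\|\Psi_{t-j}\|^2(1+S_{t-j})^{b/2}\big].
$$
By H\"older's inequality and \eqref{eq:Rbar}, the first factor is at most $Cm_s(j)^{1/p}$. The second is controlled by \eqref{eq:U}. Hence $\Delta(t)\preceq e^{-t\min(\eta_2,\eta_s/p)}$, and Proposition \ref{prop:upper} gives $D_p(t)\preceq e^{-\gamma t}$.

\emph{Lower bound.} Only the case $\gamma=\eta_2$ remains. Then $\eta_{2+b}>\eta_2$, so $b>0$. By H\"older's inequality,
$$
\dE_\mu\|\Psi_t\|^2\leq\Big(\dE_\mu\big[\|\Psi_t\|^2S_t^{-1/2}\big]\Big)^{\frac b{b+1}}\Big(\dE_\mu\big[\|\Psi_t\|^2S_t^{b/2}\big]\Big)^{\frac1{b+1}} .
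$$
Together with \eqref{eq:mp}, \eqref{eq:U} and \eqref{eq:L}, this gives $D_p(t)\geq e^{-\eta_2t-o(t)}$.
\end{proof}

\subsection{The scalar case}

We now prove Point 2 of Theorem \ref{th:rate}. Here $\Psi_t=\exp(-\int_0^t\lambda(\hX_s)\,ds)$ and $\gamma_1=\eta_1$. If $\underline\lambda>0$, the result follows from Point 1, because $\eta_2\geq\eta_1$. In the two other cases, $e_p$ is continuous in $p$ and $e_1\geq\eta_1$. So the case $p=1$ follows by letting $p\downarrow1$, and we assume that $p>1$.

Let $\rho$ and $\rho_{x'}$ be the densities of $\nu$ and $\nu_{x'}$. They are even, and nonincreasing on $\dR_+$. For $z>0$ and $\varepsilon>0$,
\begin{equation}\label{eq:dens}
\rho(z)\geq\nu((z,2z])/z,\qquad\rho_{x'}(z)\geq c_\varepsilon\,\rho((1+\varepsilon)z).
\end{equation}
For the second inequality, write $\Sigma_\infty=\Sigma_h+\Psi_h^2\Sigma'$ with $h$ small. Then $(1+\varepsilon)^{-2}\Sigma'\leq\Sigma_\infty\leq C\Sigma'$, and the law of $\hX_h$ is at least $c_h\mu$. It remains to compare the Gaussian densities.

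Finally, H\"older's inequality and the change of variable $z=\sqrt{\Sigma_t}\,u$ give
\begin{equation}\label{eq:R1}
R_t^p\leq C\,\Sigma_t^{(1-p)/2}\int_\dR e^{-pu^2/2+pK|u|}\,\rho_{x'}\big(\sqrt{\Sigma_t}\,u\big)^{1-p}\,du .
\end{equation}

\begin{proof}[The case $\underline\lambda<0$]
Theorem \ref{th:old} and \eqref{eq:dens} give $\rho_{x'}(z)\geq c(1+|z|)^{-1-\kappa}$. By \eqref{eq:R1}, $R_t\leq CS_t^{\kappa/(2q)}$. Now \eqref{eq:U} with $a=1$ and $b=\kappa/q$ gives $\Delta(t)\preceq e^{-t\min(\eta_1,e_p)}$. The upper bound on $D_p$ follows from Proposition \ref{prop:upper}.

For the lower bound we may assume that $e_p<\eta_1$. Take $\theta\in(1,1+\kappa/q)$ with $\eta_\theta<\eta_1$. If $\theta\geq2$, then \eqref{eq:L} and $S_t\geq c\Psi_t^2$ give $D_p(t)\geq ce^{-\eta_\theta t}$. If $\theta<2$, H\"older's inequality gives
$$
\dE_\mu\Psi_t^\theta\leq\Big(\dE_\mu\big[\Psi_t^2S_t^{\theta/2-1}\big]\Big)^{\theta-1}\Big(\dE_\mu\big[\Psi_tS_t^{(\theta-1)/2}\big]\Big)^{2-\theta}.
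$$
By \eqref{eq:U}, the last expectation is $\preceq e^{-\eta_\theta t}$. Hence $D_p(t)\geq e^{-\eta_\theta t-o(t)}$ by \eqref{eq:L}. Let $\theta\uparrow1+\kappa/q$.
\end{proof}

\begin{proof}[The case $\underline\lambda=0$]
We first show that, for $v\geq0$,
\begin{equation}\label{eq:expo}
\max_x\dE_x\big[\Psi_te^{v^2\Sigma_t/2}\big]\preceq e^{-t\min(\eta_1,\zeta(v))}.
\end{equation}
Fix $\varepsilon\in(0,1)$ and $L>0$. Let $j$ be the last integer in $[0,t]$ with $\Psi_j\geq\varepsilon$. Since $\Psi$ is nonincreasing,
$$
\Sigma_t\leq\int_0^j\sigma_{\hX_s}^2ds+C+C\varepsilon^2t,\qquad\Psi_t\leq(\Psi_j/\varepsilon)^L\,\Psi_{j,t}.
$$
Let $\ell_L$ be the Perron eigenvalue of $\hat Q+\diag(v^2\sigma_x^2/2-L\lambda(x))$. By the Feynman--Kac formula, the left side of \eqref{eq:expo} is at most
$$
C_{L,\varepsilon}\,e^{C\varepsilon^2t}\sum_{j\leq t}e^{\ell_Lj}\,m_1(t-j).
$$
As $L\to\infty$, $\ell_L$ decreases to a limit which is at least $-\zeta(v)$. Any limit point of the normalized Perron vectors vanishes outside $N$, so it is an eigenvector of the restriction to $N$. Since $\hat Q$ is diagonally similar to $Q^\top$, the limit equals $-\zeta(v)$. Letting $L\to\infty$ and $\varepsilon\to0$ proves \eqref{eq:expo}.

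Next we show that $H(r)\sim v_cr$. We have $\partial_te^{v^2\Sigma_t/2}\leq C\Psi_te^{v^2\Sigma_t/2}$, so \eqref{eq:expo} gives $\dE_\mu e^{v^2\Sigma_\infty/2}<\infty$ for $0<v<v_c$. Thus $\liminf H(r)/r\geq v_c$.

Conversely, $\Sigma_\infty\geq\int_0^{\tau_N}\sigma_{\hX_s}^2ds$. By a time change, this integral is the lifetime of a killed chain on $N$ with generator $\diag(\sigma_x^{-2})\hat Q|_N$. Since $\zeta(v_c)=0$, this generator has the eigenvalue $-v_c^2/2$. Hence $\dP_\mu(\Sigma_\infty\geq s)\geq ce^{-v_c^2s/2}$. Taking $s=r/v_c$ and using \eqref{eq:rep}, we get $H(r)\leq v_cr+O(\log r)$.

By \eqref{eq:dens}, $\rho_{x'}(z)\geq c_\varepsilon e^{-(v_c+\varepsilon)|z|}$ for every $\varepsilon>0$. Then \eqref{eq:R1} gives $R_t\leq Ce^{v^2\Sigma_t/2}$ for each $v>v_c/q$. The upper bound on $D_p$ follows from \eqref{eq:expo} and Proposition \ref{prop:upper}, as $v\downarrow v_c/q$.

For the lower bound, let $0<v<v_c/q$. Then \eqref{eq:test} applies to $f(z)=\cosh(vz)$ with $y=1$. Restricting the expectation to the paths that stay in $N$, we find
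$$
CD_p(t)\geq\dE_\mu\big[(\cosh(v\Psi_t)-1)\,e^{v^2\Sigma_t/2}\big]\geq ce^{-\zeta(v)t}.
$$
Let $v\uparrow v_c/q$.
\end{proof}

\begin{rem}
One may start $\hX$ from $\mu$ and replace $\nu_{x'}$ by $\nu$ in these proofs. This gives the same upper bounds for the unconditioned distance $W_p(\cL_{x,y}(Y_t),\nu)$. If moreover $X_0$ has law $\mu$, one takes $h_t=1$ in Proposition \ref{prop:upper}, and $\gamma_0$ disappears. In dimension one, the remaining lower bounds use only the laws $\cL_{\mu,y}(Y_t)$. Hence, for $n=1$ and $1\leq p<\kappa$,
$$
\lim_{t\to\infty}\frac1t\log\sup_{|y|\leq1}W_p\big(\cL_{\mu,y}(Y_t),\nu\big)=-\min(\eta_1,e_p).
$$
\end{rem}

\end{document}
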